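\documentclass[11pt, oneside, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{result}[thm]{Result}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gauss}[2]{{\begin{bmatrix} #1 \\ #2 \end{bmatrix}_2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Cocliques in the orthogonality graph on $n$-qubit stabilizer states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Join two stabilizer states of $n$ qubits by an edge when they are orthogonal. The independence number of the resulting graph $\Gamma_n$ is the largest number of maximal Pauli measurements that can be given consistent outcomes. We prove that it has order $2^{(n+1)^2/4}$. For large $n$ we find its exact value, show that the largest coclique is unique up to Clifford unitaries, and prove stability. It follows that the best noncontextual assignment serves a proportion $\Theta(2^{-n^2/4})$ of the maximal Pauli measurements, and that $\Gamma_n$ has chromatic number $2^{n^2/4+n+O(\log n)}$.
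\end{abstract}

\noindent\textbf{Keywords:} Erd\H{o}s-Ko-Rado, stabilizer state, symplectic polar space, contextuality\\
\textbf{MSC (2020):} 05C69, 05D05, 51A50, 81P13

\section{Introduction}

A \emph{Pauli observable} on $n$ qubits is a matrix $\pm P_1\otimes\dots\otimes P_n$, where each $P_j$ is one of the Pauli matrices $I,X,Y,Z$. A \emph{stabilizer group} is a group of $2^n$ Pauli observables that does not contain $-I$. It fixes a unique $1$-dimensional subspace of $\mathbb{C}^{2^n}$, called a \emph{stabilizer state}, and we identify the state with its group. The graph $\Gamma_n$ has the stabilizer states as vertices and the orthogonal pairs as edges. The unitary matrices that permute the Pauli observables by conjugation are the \emph{Clifford unitaries}, and they act on $\Gamma_n$. Our subject is the Erd\H{o}s-Ko-Rado problem for $\Gamma_n$: how many stabilizer states can be pairwise non-orthogonal?

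This is a quantitative form of the Kochen-Specker problem for Pauli measurements. The joint eigenbases of the stabilizer groups are called \emph{contexts}. They partition $\Gamma_n$ into $\prod_{j=1}^n(2^j+1)$ cliques of size $2^n$. A coclique selects an outcome in some of the contexts so that no observable receives two different values. Hence $\alpha(\Gamma_n)$ is the classical bound of the inequality that Cabello, Severini and Winter \cite{CSW} attach to $\Gamma_n$, while the quantum value is the number of contexts. If qubits are replaced by systems of odd prime dimension, the discrete Wigner function \cite{Gross} provides a coclique that meets every context. For $n\geq2$ qubits this is ruled out by the square of Peres and Mermin \cite{Mermin,Peres}.

Howard, Brennan and Vala \cite{HBV} found $\alpha(\Gamma_2)=12$. Bankston \cite{Bankston} studied the cocliques of $\Gamma_n$ for general $n$ as partial hidden variable theories, and used graph products to amplify the gap between the classical and the quantum value. To our knowledge, not even the leading term of $\log\alpha(\Gamma_n)$ has been determined. Karanjai, Wallman and Bartlett \cite{KWB} bound sets of stabilizer states that admit no partitioning measurement, but this condition is more restrictive than being a coclique. There is also recent work on the contextuality degree, which counts violated parity constraints among commuting observables \cite{cubic,LGG}.

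The following construction will turn out to be optimal.

\begin{example}\label{E: main}
For a subspace $U$ of $\F_2^n$ and a linear form $\lambda$ on $U$ put
\[
\psi_{U,\lambda}=\sum_{y\in U,\ \lambda(y)=0}|y\rangle\;+\;i\sum_{y\in U,\ \lambda(y)=1}|y\rangle .
\]
Let $\cE_n$ be the set of the states spanned by these vectors.
\end{example}

These are stabilizer states, see Lemma \ref{L: example}. Any two of the vectors have an inner product with positive real part, so $\cE_n$ is a coclique. The members with $\lambda=0$ are familiar from the Wigner function for rebits \cite{DGBR}. In terms of Gaussian coefficients, $\cE_n$ has size
\[
e_n:=\sum_{k=0}^n2^k\Gauss{n}{k}.
\]
Throughout the paper we write
\[
\Phi(x):=(x+1)^2/4 .
\]
For $2\le k\le n-2$ the Gaussian coefficient is at least $2\cdot2^{k(n-k)}$, and $k(n-k)+k=\Phi(n)-(k-\frac{n+1}2)^2$. The terms with $|k-\frac{n+1}{2}|\le2$ therefore give
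\begin{equation}\label{A: lower}
e_n\geq 4.2\cdot 2^{\Phi(n)}\qquad\text{for } n\geq 8.
\end{equation}

\begin{thm}\label{T: main}
Let $\cF$ be a coclique of $\Gamma_n$.
\begin{enumerate}[(a)]
\item We have $|\cF|\le C\,2^{\Phi(n)}$ for an absolute constant $C$.
\item If $n$ is large enough, then $|\cF|\le e_n$, with equality if and only if $\cF$ is the image of $\cE_n$ under a Clifford unitary.
\item Let $\gamma>0$, let $n$ be large enough in terms of $\gamma$, and suppose that $|\cF|\geq e_n/2$. Then some Clifford image of $\cE_n$ contains all but at most $\gamma e_n$ members of $\cF$.
\end{enumerate}
\end{thm}

Some restriction on $n$ is needed in (b), because $e_2=11<\alpha(\Gamma_2)$. We do not compute the threshold.

The proof of (a) fixes an observable and passes to $n-1$ qubits. A trace inequality shows that for all but a few observables, which we call red, this costs a factor of almost $4$ in a suitable weight. Counting red and yellow elements separately is a technique used for flags of projective spaces in \cite{BB,Heering}. For (b) and (c) we show that the signs in a large coclique pass a local test for being quadratic, and we decode them by majority as in \cite{AKKLR,BLR}.

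The graph $\Gamma_n$ is vertex-transitive and has $m=\Theta(2^{n(n+3)/2})$ vertices. So its chromatic number is at least $m/\alpha(\Gamma_n)$, and $O(m\log m/e_n)$ random images of $\cE_n$ cover it with positive probability. Thus (\ref{A: lower}) and Theorem \ref{T: main}(a) have the following consequence.

\begin{cor}
The largest proportion of contexts that can be given consistent outcomes is $\Theta(2^{-n^2/4})$. The chromatic number of $\Gamma_n$ lies between $\Omega(2^{n^2/4+n})$ and $O(n^2\,2^{n^2/4+n})$.
\end{cor}

\section{Red and yellow observables}

Let $V=\F_2^n\times\F_2^n$. For $u=(a,b)$ and $v=(a',b')$ put
\[
f_0(u,v)=b\cdot a',\qquad Q_0(u)=f_0(u,u),\qquad \omega(u,v)=f_0(u,v)+f_0(v,u).
\]
Orthogonality in $V$ refers to the symplectic form $\omega$. A subspace is \emph{isotropic} if $\omega$ vanishes on it, and \emph{Lagrangian} if in addition it has dimension $n$. The form $Q_0$ is linear on every isotropic subspace.

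Put $W_u=i^{Q_0(u)}X^aZ^b$, where the exponent is read in $\{0,1\}$. The Pauli observables are the matrices $\pm W_u$, and we say that $\pm W_u$ \emph{lies over} $u$. The $W_u$ form an orthogonal basis of the matrix algebra with $\tr(W_u^2)=2^n$. They anticommute if $\omega(u,v)=1$, and
\begin{equation}\label{A: product}
W_uW_v=W_vW_u=(-1)^{f_0(u,v)+Q_0(u)Q_0(v)}\,W_{u+v}\qquad\text{if }\omega(u,v)=0.
\end{equation}
Every stabilizer group lies over a Lagrangian subspace. We use two standard facts.

\begin{result}[\cite{AG,CRSS}]\label{R: standard}
\begin{enumerate}[(a)]
\item The states of two stabilizer groups $G$ and $H$ are orthogonal if and only if $-P\in H$ for some $P\in G$.
\item Every isometry of $(V,\omega)$ is induced by a Clifford unitary.
\end{enumerate}
\end{result}

\begin{notation}
A \emph{signing} is a set $T$ of Pauli observables with $I\in T$ and $T\cap(-T)=\emptyset$. Its \emph{weight} is $|T|/2^n$. It is \emph{complete} if $|T|=4^n$. We write $\cF(T)$ for the set of stabilizer groups contained in $T$.
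\end{notation}

By Result \ref{R: standard}(a), the cocliques of $\Gamma_n$ are exactly the subsets of the sets $\cF(T)$ with $T$ complete. A member of $\cF(T)$ is determined by its Lagrangian subspace.

\begin{lemma}\label{L: example}
The complete signing $T_0=\{W_u:u\in V\}$ satisfies $\cF(T_0)=\cE_n$. For $n\geq10$, every element of $T_0$ lies in at least $2^{\Phi(n)-n-1}$ members of $\cE_n$.
\end{lemma}

\begin{proof}
Let $L_{U,\lambda}$ consist of the $2^n$ vectors $(a,b)$ with $a\in U$ and $b\cdot y=\lambda(a)\lambda(y)$ for all $y\in U$. For such a vector and $y\in U$, the matrix $W_{(a,b)}$ maps $i^{\lambda(y)}|y\rangle$ to $i^{\lambda(y+a)}|y+a\rangle$. It therefore fixes $\psi_{U,\lambda}$, and so $\cE_n\subseteq\cF(T_0)$.

Conversely, let $G\in\cF(T_0)$ lie over $L$, and let $U$ be the projection of $L$ to the first factor. The linear form $Q_0|_L$ vanishes when $a=0$, so it equals $\lambda(a)$ for a linear form $\lambda$ on $U$. By (\ref{A: product}) we have $f_0(u,v)=Q_0(u)Q_0(v)$ on $L$. This says that $L=L_{U,\lambda}$.

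Now fix $(a,b)\in V$. If $a\cdot b=0$, then $(a,b)\in L_{U,\lambda}$ whenever $a\in U$, $b\cdot U=0$ and $\lambda(a)=0$. This gives at least $e_{n-2}$ members. If $a\cdot b=1$, we may take any $U$ containing $a$ together with $\lambda(y)=b\cdot y$. This gives at least $2^{\lfloor (n-1)^2/4\rfloor}$ members. Both numbers exceed $2^{\Phi(n-2)-1}=2^{\Phi(n)-n-1}$.
\end{proof}

Let $T$ be a signing. For $P\in T$ put
\[
D_P=\{R\in T: PR\in T\},\qquad D_P^-=\{R\in T:-PR\in T\}.
\]
These sets are disjoint. Their elements commute with $P$, because $PR$ is Hermitian.

Suppose that $P\ne I$. A Clifford unitary moves $P$ to $Z$ on the last qubit, and so identifies the fixed space of $P$ with the space of $n-1$ qubits. Restriction to the fixed space maps the observables commuting with $P$ onto the Pauli observables on $n-1$ qubits, and its fibres are the pairs $\{R,PR\}$. The set $D_P$ is a union of fibres. Its image $T_P$ is therefore a signing on $n-1$ qubits of weight $|D_P|/2^n$, which we call the \emph{residue} of $T$ at $P$. For $\cF\subseteq\cF(T)$, restriction maps the members of $\cF$ that contain $P$ bijectively onto a set $\cF_P\subseteq\cF(T_P)$.

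\begin{notation}
Given a real number $x\geq0$, put $\eps=2^{-x/32}$ and $x'=x-2+6\eps$. An element $P$ of a signing $T$ is \emph{red} if $|D_P|>(\frac14+\eps)|T|$, and \emph{yellow} otherwise.
\end{notation}

The number $x$ will always be such that $T$ has weight at most $2^x$. Since $\frac14+\eps\le2^{x'-x}$, the residue at a yellow element then has weight at most $2^{x'}$. For large $x$ the identity is red, and
\begin{equation}\label{A: Phi}
\Phi(x)-x=\Phi(x-2)\le\Phi(x')\le\Phi(x)-x+3x\eps .
\end{equation}

The next lemma uses the fourth power of the sum of the elements of $T$. Traces of third powers are used for the contextuality degree in \cite{cubic}.

\begin{lemma}\label{L: few red}
Let $T$ be a signing and put $\sigma(P)=(|D_P|-|D_P^-|)/|T|$. Then $\sum_{P\in T}\sigma(P)^2\le2^n$, and $T$ has at most $2^n/\eps^2$ red elements.
\end{lemma}

\begin{proof}
Let $S=\sum_{R\in T}R$ and consider $\tr(PS^2)=\sum_{R,R'\in T}\tr(PRR')$. The terms in which $R$ anticommutes with $P$ are purely imaginary. The other terms add up to $2^n(|D_P|-|D_P^-|)$. As $\tr(PS^2)$ is real and $\tr(S^2)=2^n|T|$, we get $\sigma(P)=\tr(PS^2)/\tr(S^2)$. Expanding $S^2$ in the basis $W_u$ yields
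\[
\sum_{P\in T}\sigma(P)^2\le\frac{2^n\tr(S^4)}{\tr(S^2)^2}\le2^n ,
\]
where the last step holds because $S^2$ is positive semidefinite.

For the second claim we may assume that $|T|\geq2^n$. Let $\frac12(1+\mu(P))$ be the proportion of elements of $T$ that commute with $P$. If $P$ lies over $u$, then $\mu(P)$ is the average of $(-1)^{\omega(u,v)}$ over the vectors $v$ under $T$. Parseval's identity on $V$ gives $\sum_{P\in T}\mu(P)^2\le4^n/|T|\le2^n$. From $|D_P|+|D_P^-|\le\frac12(1+\mu(P))|T|$ we obtain
\[
\frac{|D_P|}{|T|}\le\frac14+\frac{\mu(P)}4+\frac{\sigma(P)}2 .
\]
The squares of the numbers $\mu(P)/4+\sigma(P)/2$ add up to at most $2^n$, so at most $2^n/\eps^2$ of these numbers exceed $\eps$.
\end{proof}

There may be more red elements than a single stabilizer group has elements. We must therefore check that a large coclique cannot be concentrated on them.

\begin{notation}
Let $N(x)$ be the supremum of $|\cF(T)|$ over all $n\geq0$ and all signings $T$ on $n$ qubits of weight at most $2^x$. For $\emptyset\neq\cF\subseteq\cF(T)$, let $\deg(P)$ be the number of members of $\cF$ that contain $P$, and put $\nu(P)=\deg(P)/(2^n|\cF|)$.
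\end{notation}

Thus $\nu$ is the distribution of a random element of a random member of $\cF$. All random choices in this paper are uniform.

\begin{lemma}\label{L: spread}
\begin{enumerate}[(a)]
\item $N(x)$ is finite for every $x\geq0$.
\item Let $x$ be large, let $T$ have weight at most $2^x$, and let $\cF\subseteq\cF(T)$ with $|\cF|>2^{x^2/5}$. Then $\nu(B)\le2\eps$ for every $B\subseteq T$ with $|B|\le2^n/\eps^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ have weight at most $2^x$ and let $\emptyset\ne\cF\subseteq\cF(T)$. For $G,H\in\cF$ over $L,L'$ write $|G\cap H|=|L\cap L'|=2^{n-d(G,H)}$.

Fix $G$ and $d$. We bound the number of $H$ with $d(G,H)=d$. Each coset of $L$ in $L+L'$ contains at least $2^{n-d}$ vectors that lie under $T$, and at most $2^{x+d}$ cosets of $L$ in $V$ have this property. Hence there are at most $2^{d(x+d)}$ possibilities for $L+L'$. This space determines $L\cap L'=(L+L')^\perp$. Modulo $L\cap L'$, the space $L'$ is one of the $2^{d^2}$ complements of $L$ in $L+L'$. So there are at most $2^{dx+2d^2}$ such $H$.

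Put
\[
\kappa=2^n\sum_{P\in T}\nu(P)^2=\E_{G,H\in\cF}\,2^{-d(G,H)} .
\]
Suppose that $\kappa\geq2^{1-r}$ for a real number $r\geq0$. Then for some $G$, a proportion at least $2^{-r}$ of all $H$ satisfies $d(G,H)\le r$. Hence
\begin{equation}\label{A: ball}
|\cF|\le(r+1)\,2^{r+rx+2r^2}.
\end{equation}
The Cauchy-Schwarz inequality gives $\kappa\geq2^n/|T|\geq2^{-x}$. So (\ref{A: ball}) always holds with $r=x+1$, which proves (a).

For $r=x/8$ and large $x$, the right side of (\ref{A: ball}) is less than $2^{x^2/5}$. In (b) we thus have $\kappa<2^{1-x/8}=2\eps^4$, and $\nu(B)^2\le|B|\,2^{-n}\kappa\le2\eps^2$.
\end{proof}

\section{Counting in residues}

The following bound does not depend on the number of qubits. A complete signing has weight $2^n$, so the case $x=n$ is Theorem \ref{T: main}(a).

\begin{prop}\label{P: order}
There is a constant $C$ with $N(x)\le C\,2^{\Phi(x)}$ for all $x\geq0$.
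\end{prop}

\begin{proof}
Let $x_0$ be a large constant and $x\geq x_0$. Let $T$ have weight at most $2^x$ and suppose that $\cF=\cF(T)$ has more than $2^{x^2/5}$ members. By Lemmas \ref{L: few red} and \ref{L: spread}, the yellow elements have $\nu$-measure at least $1-2\eps$. There are at most $2^{n+x}$ of them, and each has degree at most $N(x')$. Hence $(1-2\eps)|\cF|\le2^xN(x')$.

Put $M(x)=N(x)2^{-\Phi(x)}$. Using (\ref{A: Phi}) we obtain
\[
M(x)\le\max\{1,\ 2^{4x\eps}M(x')\}\qquad\text{for }x\geq x_0 .
\]
Iterate this until the argument drops below $x_0$, where $M$ is at most $N(x_0)<\infty$. The argument decreases by at least $1$ in each step, so the exponents $4x\,2^{-x/32}$ that occur have a bounded sum.
\end{proof}

The remainder of this section shows that a coclique of this order of magnitude is spread over its whole signing. We first bound the number of members that have a large part in a small set.

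\begin{lemma}\label{L: small sets}
Let $x$ be large, let $T$ have weight at most $2^x$, and let $B\subseteq T$ with $|B|\le\delta\,2^{n+x}$, where $\delta\le1$. Then at most
\[
2^{13}C\delta^2\,2^{\Phi(x)}+2^{x^2/5+x+4}
\]
members $G$ of $\cF(T)$ satisfy $|G\cap B|\geq|G|/8$.
\end{lemma}

\begin{proof}
Let $\cF$ be the set of these members. If $|\cF|>2^{x^2/5}$, then the yellow elements of $B$ have $\nu$-measure at least $\frac18-2\eps\geq\frac1{16}$. So there is a yellow $P\in B$ with
\begin{equation}\label{A: one step}
|\cF|\le16\,\delta\,2^x\deg(P).
\end{equation}
We have $\deg(P)\le C2^{\Phi(x')}\le2C\,2^{\Phi(x)-x}$. Whatever the size of $\cF$, and without using $\delta\le1$, it follows that
\begin{equation}\label{A: linear}
|\cF|\le32\,C\delta\,2^{\Phi(x)}+2^{x^2/5}.
\end{equation}

We now improve the estimate for $\deg(P)$. The image $B_P$ of $B\cap D_P$ in $T_P$ has size at most $|B|\le8\delta\,2^{n-1+x'}$. Every member of $\cF_P$ has at least one eighth of its elements in $B_P$. Applying (\ref{A: linear}) in the residue gives $\deg(P)\le2^9C\delta\,2^{\Phi(x)-x}+2^{x^2/5}$. Insert this in (\ref{A: one step}).
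\end{proof}

\begin{lemma}\label{L: no holes}
Fix $0<\theta<1$. Consider a sequence of quadruples $(x,T,T',\cF)$, in which $T'\subseteq T$ are signings of weights at most $\theta2^x$ and $2^x$, respectively, and $\emptyset\ne\cF\subseteq\cF(T)$. If $x\to\infty$ and $\nu(T')\to1$, then $|\cF|=o(2^{\Phi(x)})$.
\end{lemma}

\begin{proof}
Let $K$ be the supremum of $\limsup|\cF|2^{-\Phi(x)}$ over all such sequences. Proposition \ref{P: order} gives $K\le C$. Take a sequence along which $|\cF|2^{-\Phi(x)}$ converges to some $K_1>0$. We show that $K_1\le\theta K$. This implies $K\le\theta K$, and hence $K=0$.

Let $A$ be the set of $P\in T'$ of positive degree that are yellow both in $T$ and in $T'$. By Lemmas \ref{L: few red} and \ref{L: spread} we have $\nu(A)\to1$. For $P\in A$, the residues $T'_P\subseteq T_P$ have weights at most $\theta2^{x'}$ and $2^{x'}$. Let $\nu_P$ be the distribution that belongs to $\cF_P$.

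Put $\eta=1-\nu(T')$. Choose a random $G\in\cF$ and then independent random elements $P,R\in G$. Both $R$ and $PR$ have distribution $\nu$, so the probability that $\{R,PR\}\not\subseteq T'$ is at most $2\eta$. Conditioned on a given $P\in A$, this probability equals $1-\nu_P(T'_P)$. By Markov's inequality, the set $A'$ of all $P\in A$ with $\nu_P(T'_P)\geq1-\sqrt\eta$ still satisfies $\nu(A')\to1$.

As $|A'|\le\theta2^{n+x}$, some $P\in A'$ has
\[
|\cF_P|=\deg(P)\geq(1-o(1))\frac{|\cF|}{\theta2^x}=\Big(\frac{K_1}\theta-o(1)\Big)2^{\Phi(x')},
\]
where we used (\ref{A: Phi}). The quadruples $(x',T_P,T'_P,\cF_P)$ again form a sequence as in the statement. Thus $K_1/\theta\le K$.
\end{proof}

\begin{lemma}\label{L: degrees}
For all $\gamma>0$ and $0<\delta<1$ there is a $\gamma'>0$ such that the following holds for all sufficiently large $x$. If $T$ has weight at most $2^x$ and $\cF\subseteq\cF(T)$ has at least $\gamma2^{\Phi(x)}$ members, then at least $(1-\delta)2^{n+x}$ yellow elements of $T$ have degree at least $\gamma'2^{\Phi(x')}$.
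\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\gamma'\to0$ and $x\to\infty$. Let $T'$ consist of $I$ and the yellow elements of degree at least $\gamma'2^{\Phi(x')}$. Eventually $T'$ has weight at most $(1-\delta/2)2^x$. Moreover
\[
\nu(T\setminus T')\le2\eps+\frac{2^x\gamma'2^{\Phi(x')}}{|\cF|}\longrightarrow0 .
\]
This contradicts Lemma \ref{L: no holes}.
\end{proof}

We say that a subspace of $V$ is \emph{covered} by $T$ if it is contained in the Lagrangian subspace of a member of $\cF(T)$. From here on $\gamma>0$ is fixed, and $o(1)$ refers to $n\to\infty$.

\begin{cor}\label{C: covered}
Let $T$ be a complete signing with $|\cF(T)|\geq\gamma2^{\Phi(n)}$. Then $T$ covers a proportion at least $\frac12-o(1)$ of the isotropic subspaces of dimension $2$, and a proportion at least $\frac18-o(1)$ of those of dimension $3$.
\end{cor}

\begin{proof}
Let $k\in\{2,3\}$ and $0<\delta<1$. Apply Lemma \ref{L: degrees} to $T$ with $x=n$, then to each residue that it supplies, and so on, $k$ times in all. After $j$ steps there are $n-j$ qubits, the parameter $x$ is at least $n-2j$, and every element of the residue has $2^j$ preimages in $T$. Yellow elements differ from $I$. We therefore obtain at least
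\[
\prod_{j=0}^{k-1}(1-\delta)\,2^j\,2^{(n-j)+(n-2j)}=(1-\delta)^k\prod_{j=0}^{k-1}2^{2n-2j}
\]
ordered bases of covered subspaces of dimension $k$. The isotropic subspaces of dimension $k$ have at most $\prod_{j<k}2^{2n-j}$ ordered bases in total, and $\delta$ was arbitrary.
\end{proof}

\section{Large cocliques}

A complete signing has the form $T=\{(-1)^{s(u)}W_u:u\in V\}$ for a function $s:V\to\F_2$ with $s(0)=0$, its \emph{sign function}. Write $\partial s(u,v)=s(u+v)+s(u)+s(v)$. For orthogonal $u,v$ put
\begin{equation}\label{A: beta}
\beta_T(u,v)=\partial s(u,v)+f_0(u,v)+Q_0(u)Q_0(v).
\end{equation}
By (\ref{A: product}), we have $\beta_T(u,v)=0$ if and only if $T$ contains the product of its elements over $u$ and $v$.

\begin{notation}
A complete signing $T$ is \emph{bilinear} if there is a bilinear form $f$ on $V$ with $f(u,v)+f(v,u)=\omega(u,v)$ such that, with $Q(u)=f(u,u)$,
\[
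\beta_T(u,v)=f(u,v)+Q(u)Q(v)\qquad\text{whenever }\omega(u,v)=0 .
\]
A \emph{plane} is an isotropic subspace of dimension $3$. It is \emph{even} or \emph{odd} for a function $s$ according to whether the sum of $s$ over it is $0$ or $1$.
\end{notation}

The signing $T_0$ is bilinear with $f=f_0$. In this section we prove that every complete signing with many stabilizer groups is close to a bilinear one.

\begin{lemma}\label{L: test}
Let $T$ be a complete signing with sign function $s$.
\begin{enumerate}[(a)]
\item A proportion $\frac12+o(1)$ of the orthogonal pairs $(u,v)$ satisfies $\beta_T(u,v)=0$.
\item If $|\cF(T)|\geq\gamma2^{\Phi(n)}$, then a proportion $1-o(1)$ of the planes is even for $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta=\beta_T$. Put $g_u(v)=(-1)^{\beta(u,v)}$ for $v\in u^\perp$, and $g_u(v)=0$ otherwise. If $P\in T$ lies over $u$, then $\sum_vg_u(v)=4^n\sigma(P)$. By Lemma \ref{L: few red}, the average of $\sigma(P)^2$ is at most $2^{-n}$. This proves (a).

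The matrix with entries $(-1)^{\omega(v,w)}$ has operator norm $2^n$. Hence
\[
\sum_{\omega(v,w)=0}g_u(v)g_u(w)=\frac12\sum_{v,w}\big(1+(-1)^{\omega(v,w)}\big)g_u(v)g_u(w)=2^{4n-1}\sigma(P)^2+O(2^{3n}).
\]
Let $(u,v,w)$ be a random ordered basis of a random plane $\pi$. There are $(1+o(1))2^{6n-3}$ triples of pairwise orthogonal vectors, and almost all are linearly independent. It follows that
\begin{equation}\label{A: biases}
\E(-1)^{\beta(u,v)}=o(1)\qquad\text{and}\qquad\E(-1)^{\beta(u,v)+\beta(u,w)}=o(1).
\end{equation}

Choose a group of eight observables that lies over $\pi$, and let $h:\pi\to\F_2$ indicate where it differs from $T$. Then $\beta=\partial h$ on $\pi$, so $h$ is linear if $\pi$ is covered. Now $h$ is linear if and only if it sums to zero on all $16$ words of the Hamming code on the Fano plane $\pi\setminus\{0\}$. These words are the empty set, the seven lines, their seven complements, and the whole Fano plane. The sum of $h$ over the line $\langle u,v\rangle$ is $\beta(u,v)$. Its sum over the complement of $\langle u,v+w\rangle$ is $\beta(u,v)+\beta(u,w)$. Its sum over $\pi$ is
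\[
\beta(u,v)+\beta(u,w)+\beta(u,v+w)=\sum_{z\in\pi}s(z),
\]
because the last two terms of (\ref{A: beta}) are bilinear on $\pi$. By orthogonality of characters and (\ref{A: biases}),
\[
\Pr(h\text{ is linear})=\frac1{16}\Big(1+\E(-1)^{\sum_{z\in\pi}s(z)}\Big)+o(1).
\]
The left side is at least $\frac18-o(1)$ by Corollary \ref{C: covered}, and (b) follows.
\end{proof}

The next proof adapts the majority argument of \cite{AKKLR,BLR} to a test that sees only isotropic subspaces.

\begin{lemma}\label{L: correct}
Let $n$ be large and $\eta\geq0$ small. Let $s:V\to\F_2$ with $s(0)=0$, and suppose that a proportion $\eta$ of the planes is odd for $s$. Then $s$ can be changed on at most $2\eta|V|$ nonzero vectors so that every plane becomes even.
\end{lemma}

\begin{proof}
All implied constants are absolute. We use Witt's theorem for transitivity statements, together with the following observation.
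\begin{itemize}
\item[$(*)$] If $E$ is isotropic of dimension $4$ and $\ell\subseteq E$ has dimension $2$, then the sum of a function over $E$ equals the sum of its sums over the three planes of $E$ through $\ell$.
\end{itemize}

\textbf{Step 1:} \emph{For every $u\ne0$, all but a proportion $O(\eta)$ of the planes through $u$ have the same parity.}

Let $D$ be a random isotropic subspace of dimension $5$ through $u$. The planes of $u^\perp$ that miss $u$ form one orbit under the stabilizer of $u$ in the symplectic group, and they make up a proportion $\frac18+o(1)$ of all planes. So with probability $1-O(\eta)$, every plane of $D$ that misses $u$ is even.

Assume that this happens. If $u\in\pi\subseteq E\subseteq D$, where $\pi$ is a plane and $\dim E=4$, apply $(*)$ with $u\notin\ell\subseteq\pi$. It shows that $s$ has the same sum over $\pi$ as over $E$. Hence two planes of $D$ through $u$ have the same parity if they meet in dimension $2$. Any two planes of $D$ through $u$ are joined by a chain of such pairs, so they all have the same parity.

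Now let $\pi_1,\pi_2$ be independent random planes through $u$. Choose $\pi_3$ at random among the planes of $(\pi_1+\pi_2)^\perp$ that meet $\pi_1+\pi_2$ exactly in $\langle u\rangle$. Such planes exist as $n$ is large. By symmetry, each of $\pi_1+\pi_3$ and $\pi_2+\pi_3$ is distributed like $D$. So $\pi_1$ and $\pi_2$ have the same parity with probability $1-O(\eta)$, which proves Step 1.

Let $p(u)\in\F_2$ be the majority parity at $u$. Put $s'(u)=s(u)+p(u)$ and $s'(0)=0$. Double counting shows that $p(u)=1$ for at most $2\eta|V|$ vectors.

\textbf{Step 2:} \emph{Every plane $\pi$ is even for $s'$.}

Let $t$ agree with $s'$ on $\pi$ and with $s$ elsewhere. For $0\ne u\in\pi$, the planes $\pi'\subseteq\pi^\perp$ with $\pi'\cap\pi=\langle u\rangle$ form one orbit under the pointwise stabilizer of $\pi$, and they make up a proportion $\frac1{16}+o(1)$ of the planes through $u$. By Step 1, all but a proportion $O(\eta)$ of them are even for $t$. As $\eta$ is small, a random choice gives an isotropic $D\supseteq\pi$ of dimension $5$ in which every plane that meets $\pi$ in dimension $1$ is even for $t$.

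We extend this to the planes $\pi'\subseteq D$ for which $A=\pi'\cap\pi$ has dimension $k$, first for $k=2$ and then for $k=3$. Take $z\in D\setminus(\pi+\pi')$ and put $E=\pi'+\langle z\rangle$. Then $E\cap\pi=A$. The planes of $E$ that do not contain $A$ meet $\pi$ in dimension $k-1$, so they are even for $t$. Applying $(*)$ with $\ell+A=E$ shows that $t$ sums to zero over $E$. Applying $(*)$ with $\ell+A=\pi'$ then shows that $\pi'$ is even for $t$. The case $k=3$ is the assertion.
\end{proof}

\begin{lemma}\label{L: classify}
Let $n\geq3$ and let $T$ be a complete signing with sign function $s$. If every plane is even for $s$, then $T$ is bilinear.
\end{lemma}

\begin{proof}
The hypothesis says that
\begin{equation}\label{A: additive}
\partial s(u+w,v)=\partial s(u,v)+\partial s(w,v)
\end{equation}
for pairwise orthogonal and linearly independent $u,v,w$. For dependent vectors the identity is trivial. Decompose $V=V_1\perp\dots\perp V_n$ according to the qubits, and write $v=v_1+\dots+v_n$ with $v_j=(a_j,b_j)\in V_j$. By (\ref{A: additive}),
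\[
s(v)=\sum_js(v_j)+\sum_{j<k}\partial s(v_j,v_k).
\]
The functions on $V_j$ that vanish at $0$ have the basis $a_j$, $b_j$, $q_j=a_jb_j$. Hence
\[
s=q+\sum_{j\ne k}q_j\lambda_{jk}+\sum_{j<k}c_{jk}\,q_jq_k ,
\]
where $q$ is a quadratic form, $\lambda_{jk}$ is a linear form on $V_k$, and $c_{jk}=c_{kj}\in\F_2$. Summing over $V_j$ extracts the coefficient of $q_j$, so for $j\neq k$
\begin{equation}\label{A: coefficient}
\sum_{v_j\in V_j}\partial s(v_j,v_k)=\lambda_{jk}(v_k)+c_{jk}\,q_k(v_k).
\end{equation}

Let $j,m,k$ be distinct, and let $u$ and $w$ be the vectors under $X_jX_m$ and $Z_jZ_m$. By (\ref{A: additive}), the values of $\partial s(\cdot,v_k)$ at $u$, $w$ and $u+w$ add up to zero. Splitting each of these three vectors into its components shows that (\ref{A: coefficient}) has the same value for $j$ and for $m$. Thus $\lambda_{jk}=\lambda_k$ does not depend on $j$, and all $c_{jk}$ have the same value $c$. Put $\lambda=\sum_k\lambda_k$. Since $Q_0=\sum_jq_j$ and $q_k\lambda_k\in\{0,q_k\}$, after changing $q$ we have
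\[
s=q+Q_0\lambda+c\sum_{j<k}q_jq_k .
\]
The function $q+Q_0\lambda$ has degree at most $2$ on every plane, so it sums to zero there. On the plane spanned by the vectors under $Y_1Y_2Y_3$, $X_1X_2$ and $X_2X_3$, the function $\sum_{j<k}q_jq_k$ is nonzero only at the first of these vectors. Hence $c=0$.

Finally put $f(u,v)=f_0(u,v)+\partial q(u,v)+\lambda(u)\lambda(v)$. Then $f(u,v)+f(v,u)=\omega(u,v)$ and $Q=Q_0+\lambda$. For orthogonal $u,v$ we have $\partial(Q_0\lambda)(u,v)=Q_0(u)\lambda(v)+\lambda(u)Q_0(v)$. So (\ref{A: beta}) becomes $\beta_T(u,v)=f(u,v)+Q(u)Q(v)$.
\end{proof}

To return from signings to cocliques we need the minimum weight of Reed-Muller codes.

\begin{result}[{\cite[Chapter 13]{MS}}]\label{R: RM}
A nonzero function of degree at most $d$ on a finite vector space over $\F_2$ takes the value $1$ on a proportion at least $2^{-d}$ of the vectors.
\end{result}

\begin{lemma}\label{L: quarter}
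Let $T,T'$ be complete signings with $T'$ bilinear, and let $G\in\cF(T)\setminus\cF(T')$. Then at least a quarter of the elements of $G$ lie in $T\setminus T'$.
\end{lemma}

\begin{proof}
Let $s,s'$ be the sign functions and let $G$ lie over $L$. On $L$ we have $\beta_T=0$, so $\partial(s+s')=\beta_{T'}$. This is bilinear on $L$, because $Q$ is linear on $L$. Hence $s+s'$ is a nonzero quadratic form on $L$, and Result \ref{R: RM} applies.
\end{proof}

\begin{prop}\label{P: structure}
Let $T$ be a complete signing with $|\cF(T)|\geq\gamma2^{\Phi(n)}$. Then there is a bilinear signing $T'$ with $|T\setminus T'|=o(4^n)$ and $|\cF(T)\setminus\cF(T')|=o(2^{\Phi(n)})$.
\end{prop}

\begin{proof}
Lemmas \ref{L: test}, \ref{L: correct} and \ref{L: classify} provide a bilinear $T'$ with the first property. The second follows from Lemma \ref{L: quarter} and from Lemma \ref{L: small sets} with $x=n$ and $B=T\setminus T'$.
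\end{proof}

\section{The largest cocliques}

It remains to compare the bilinear signings with each other, and to rule out small perturbations of the best one.

\begin{result}[{\cite[Lemma 9.4.1]{BCN}}]\label{R: Hermitian}
A nondegenerate Hermitian form on $\F_4^n$ has $\prod_{j=1}^{m}(2^{2j-1}+1)$ totally isotropic subspaces of dimension $m$ if $n=2m$, and $\prod_{j=1}^{m}(2^{2j+1}+1)$ such subspaces if $n=2m+1$.
\end{result}

\begin{prop}\label{P: bilinear}
Let $n$ be large and let $T$ be a bilinear signing with $|\cF(T)|\geq2\cdot2^{\Phi(n)}$. Then $T$ is the image of $T_0$ under a Clifford unitary.
\end{prop}

\begin{proof}
Let $f$ and $Q$ belong to $T$. The quadratic form $Q$ has polar form $\omega$, and we call its zeros \emph{singular}. Define a linear map $J$ by $f(u,v)=\omega(Ju,v)$. Then
\begin{equation}\label{A: adjoint}
\omega(Ju,v)+\omega(u,Jv)=\omega(u,v).
\end{equation}
So $J+1$ is the adjoint of $J$, and both $\ker J$ and $\ker(J+1)$ are isotropic. If a member of $\cF(T)$ lies over $L$, then $f(u,v)=Q(u)Q(v)$ on $L$. As $L=L^\perp$, this gives
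\begin{equation}\label{A: invariant}
Ju\in L\qquad\text{for every singular }u\in L .
\end{equation}

We first show that $J^2+J\in\{0,1\}$. Consider on $V\times V$ the function
\[
(1+Q(u))\,(1+Q(v))\,(1+\omega(u,v))\,(1+f(u,v))\,\omega(Ju,Jv),
\]
which has degree at most $10$. If it is nonzero at $(u,v)$, then $\omega(u,v)=\beta_T(u,v)=0$, but $\langle u,v\rangle$ is not covered, by (\ref{A: invariant}). Every covered pair has $\beta_T(u,v)=0$, so Corollary \ref{C: covered} and Lemma \ref{L: test}(a) show that there are only $o(|V|^2)$ such pairs. By Result \ref{R: RM}, the function vanishes identically.

Let $u$ be singular. By (\ref{A: adjoint}) we have $\omega(Ju,Jv)=\omega(J^2u+Ju,v)$. Thus $J^2u+Ju$ is orthogonal to all singular vectors of $A=\langle u,Ju\rangle^\perp$. These vectors span $A$. Otherwise $Q$ would be constant on the complement of a hyperplane of $A$, and that hyperplane would be isotropic of dimension at least $2n-3>n$. We conclude that $J^2u\in\langle u,Ju\rangle$.

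So the kernels of $J^2$, $J^2+1$, $J^2+J$ and $J^2+J+1$ together contain all $(\frac12+o(1))|V|$ singular vectors. One of the kernels has codimension at most $3$. Any two of them meet inside $\ker J$ or $\ker(J+1)$, so the other three have dimension at most $n+3$. The large kernel thus contains $(\frac12+o(1))|V|$ singular vectors. A hyperplane contains only $(\frac14+o(1))|V|$ of them, so this kernel is $V$. The maps $J^2$ and $J^2+1$ are adjoint to each other and cannot both be zero, so neither is zero. Two cases remain.

\medskip
\textbf{Case 1:} $J^2+J=1$.

Then $V$ is a vector space over $\F_4=\F_2[J]$, and taking adjoints is conjugation in $\F_4$. So $\omega$ is the trace of a nondegenerate Hermitian form, which has the same totally isotropic $\F_4$-subspaces as $\omega$. Also $Q(Ju)=\omega(u+Ju,Ju)=Q(u)$.

Let a member of $\cF(T)$ lie over $L$. The singular vectors of $L$ form an $\F_2$-subspace $L_0$ of codimension at most $1$, and $L_0$ is $J$-invariant by (\ref{A: invariant}). Hence $L_0$ has dimension $\lfloor n/2\rfloor$ over $\F_4$. For even $n$ we have $L=L_0$, and for odd $n$ exactly three Lagrangian subspaces contain $L_0$. In both cases Result \ref{R: Hermitian} gives
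\[
|\cF(T)|\le\prod_{j=1}^{\lceil n/2\rceil}(2^{2j-1}+1)\le \exp(2/3)\,2^{\lceil n/2\rceil^2}<2\cdot2^{\Phi(n)},
\]
contrary to the hypothesis.

\medskip
\textbf{Case 2:} $J^2=J$.

Then $\ker J$ and $\ker(J+1)$ are complementary Lagrangian subspaces. By Result \ref{R: standard}(b) we may apply a Clifford unitary and assume that $J(a,b)=(0,b)$, that is, $f=f_0$. By (\ref{A: beta}), the sign function $s$ of $T$ is now additive on orthogonal pairs. In the notation of Lemma \ref{L: classify}, this gives $s(v)=\sum_js(v_j)$. Additivity on the vectors under $X_jX_m$ and $Z_jZ_m$ shows that $q_j$ and $q_m$ have the same coefficient in $s$. Hence $s$ or $s+Q_0$ is linear.

Conjugation by $W_z$ adds $\omega(z,\cdot)$ to the sign function, so we may assume that $s=0$ or $s=Q_0$. In the first case $T=T_0$. In the second case $T$ is the image of $T_0$ under the Hadamard transform on all qubits, which maps $W_{(a,b)}$ to $(-1)^{a\cdot b}W_{(b,a)}$.
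\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Part (a) is contained in Proposition \ref{P: order}.

Let $n$ be large and $|\cF|\geq e_n/2$. Choose a complete signing $T$ with $\cF\subseteq\cF(T)$. By (\ref{A: lower}) we have $|\cF(T)|\geq2.1\cdot2^{\Phi(n)}$. The bilinear signing $T'$ from Proposition \ref{P: structure} therefore satisfies the hypothesis of Proposition \ref{P: bilinear}. After applying a Clifford unitary we may assume that $T'=T_0$. Then $|\cF\setminus\cE_n|=o(e_n)$, which proves (c).

For (b) suppose that $|\cF|\geq e_n$. Put $B=T\setminus T_0$ and $\delta=|B|/4^n$, so that $\delta=o(1)$. Assume that $B\neq\emptyset$. Then $\delta\geq4^{-n}$, and Lemmas \ref{L: quarter} and \ref{L: small sets} give
\[
|\cF(T)\setminus\cE_n|\le2^{13}C\delta^2\,2^{\Phi(n)}+2^{n^2/5+n+4}=o(\delta\,2^{\Phi(n)}).
\]
On the other hand, a member of $\cE_n$ that contains an element of $-B$ does not belong to $\cF(T)$. Each member has $2^n$ elements, so Lemma \ref{L: example} and double counting give
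\[
|\cE_n\setminus\cF(T)|\geq\frac{|B|\,2^{\Phi(n)-n-1}}{2^n}=\frac\delta2\,2^{\Phi(n)} .
\]
Together these imply $|\cF(T)|<e_n$, a contradiction. Hence $T=T_0$ and $\cF=\cE_n$.
\end{proof}

\end{document}
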